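# Graded attribute implications: completeness for continuous t-norms and a dichotomy for minimum bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belohlavek and Vychodil proved that their calculus of graded attribute implications is complete over finite scales, and constructed bases of minimum size when the hedge is globalization. We strengthen both results. The same calculus is complete for finite theories over every continuous t-norm, with every hedge. For every finite scale and every hedge, we describe minimum bases through canonical families of local pseudo-intents. On a finite chain, a minimum base can be computed in polynomial time if the hedge fixes at most three idempotents, and the decision problem is NP-complete otherwise.

## 1. Setting and results

Let $L$ be a complete residuated lattice with $0\ne1$. We write $ab$ for $a\otimes b$. A *hedge* is a map $*:L\to L$ with
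$$1^*=1,\qquad a^*\le a,\qquad a^{**}=a^*,\qquad (a\to b)^*\le a^*\to b^*.$$
The extreme examples are the identity and *globalization*, for which $a^*=0$ whenever $a<1$.

Let $Y$ be a finite set of attributes. Order and operations on $L^Y$ are pointwise, and $S(A,M)=\bigwedge_y(A(y)\to M(y))$. A *theory* $T$ is a set of implications $A\Rightarrow B$ with $A,B\in L^Y$. Its *models* are the $M\in L^Y$ with $S(A,M)^*\le S(B,M)$ for all $A\Rightarrow B\in T$. The entailment degree $\|A\Rightarrow B\|_T$ is the infimum of $S(A,M)^*\to S(B,M)$ over all models.

The calculus $\vdash$ of [1] has three rules:

- (Ax) infer $A\vee B\Rightarrow A$;
- (Cut) from $A\Rightarrow B$ and $B\vee C\Rightarrow D$ infer $A\vee C\Rightarrow D$;
- (Mul) from $A\Rightarrow B$ infer $c^*A\Rightarrow c^*B$.

Theories with the same models are *equivalent*. A *minimum base* of $T$ is an equivalent theory of least cardinality, and $\mu(T)$ denotes that cardinality.

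### Previous results

**Completeness.** Ordinary and graded completeness for finite $L$ are proved in [1, §4]. Arbitrary $L$ can be handled by adding an infinitary rule [2]. For the finitary calculus, Vychodil [3] treats the identity hedge with rational constants. He proves graded completeness on $[0,1]$ when the operations preserve rationals and $\to$ preserves suprema in its second argument. He proves ordinary completeness for finite theories over the Łukasiewicz and product t-norms.

**Minimum bases.** For finite $L$ with globalization, pseudo-intents give a minimum base [1, §5.3], and a theory can be minimized in polynomial time [4]. Counterexamples in [4] show that the underlying arguments fail for other hedges.

For general hedges, systems of pseudo-intents can have different sizes [1, §5.2]. Vychodil [5] computes a non-redundant system in polynomial time. He also shows that a system of minimum size exists, by transforming a minimum base that is already given. The December 2026 algorithm of Konecny [6] is still restricted to globalization. I know of no earlier polynomial minimization algorithm or hardness theorem for general hedges.

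### New results

**Theorem A.** Let $L=[0,1]$ carry any continuous t-norm and any hedge. For every finite theory $T$, all $A,B\in L^Y$ and all $c\in L$,
$$T\vdash A\Rightarrow cB\quad\Longleftrightarrow\quad c\le\|A\Rightarrow B\|_T .$$
This fails for infinite theories. It also fails for some left-continuous t-norm, even with one attribute, one implication and the identity hedge.

The case $c=1$ is ordinary completeness. The general case is graded completeness, with the provability degree attained by a single proof. Graded theories of finite support are covered too, since they reduce to finite theories [1, §3.2].

Now let $L$ be finite, and put $K=\{a^*:a\in L\}$. Let $J$ be the set of *prime idempotents*: the nonzero $e\in K$ such that $ee=e$ and
$$e\le c\vee c'\ \Longrightarrow\ e\le c\ \text{ or }\ e\le c'\qquad(c,c'\in K).$$
Put
$$k=|J|,\qquad d=\max_{g\in J}|\{e\in J:e\le g\}|.$$
Write $\overline A$ for the least model of $T$ above $A$. Say that $A$ *hits* $M$ if $A\le M$ and $\overline A\not\le M$.

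**Theorem B.** Let $L$ be finite, with any hedge. There are pairwise disjoint families $\mathcal P_e\subseteq L^Y$ $(e\in J)$, depending only on the models of $T$, with the following properties.

1. A theory $\{A\Rightarrow\overline A:A\in\mathcal A\}$ is equivalent to $T$ if and only if every member of $\bigcup_e\mathcal P_e$ is hit by a member of $\mathcal A$.
2. $\max_e|\mathcal P_e|\le\mu(T)\le\sum_e|\mathcal P_e|$.
3. If the only idempotents in $K$ are $0$ and $1$, then $\{P\Rightarrow\overline P:P\in\mathcal P_1\}$ is a minimum base.
4. The families can be computed in time polynomial in $|T|$, $|Y|$ and $|L|$.

Part 3 contains the minimality theorem of [1]. It also gives a canonical minimum base for every hedge on every finite Łukasiewicz chain.

A hedge *preserves joins* if $(a\vee b)^*=a^*\vee b^*$. This condition comes from Hájek's axioms for "very true" [7]. It holds for every hedge on a chain and for the identity on every $L$.

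**Theorem C.** Fix a finite $L$ and a hedge. The input consists of $Y$ and $T$.

1. If $d\le2$, a minimum base can be computed in polynomial time.
2. If $d\ge3$ and the hedge preserves joins, deciding whether $\mu(T)\le m$, for a given $m$, is NP-complete.
3. An equivalent theory of size at most $(1+\ln k)\mu(T)$ can always be computed in polynomial time. If $L$ is a chain and $k$ is sufficiently large, achieving the ratio $\frac12\ln k-O(\ln\ln k)$ is NP-hard.

On a chain, $d=k$ is the number of nonzero idempotents fixed by the hedge. Thus, with the identity hedge, minimization is polynomial on the three-element Gödel chain and NP-hard on every larger finite Gödel chain.

The complete sets of a data table form one equivalence class of theories [1, §5.1]. Our results therefore apply to bases of tables, and the algorithms accept any complete set as input. Starting from the table itself, no output-polynomial algorithm exists even in the Boolean case unless P = NP [8].

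**Sources of ideas.** Section 4 imitates localization at primes in commutative algebra. At each prime we use the argument of Guigues and Duquenne [9], in the relative form introduced by Stumme [10]. The computation in Section 4.3 adapts Day's algorithm [11].

## 2. Preliminaries

A hedge is monotone, because $a\le b$ gives $1=(a\to b)^*\le a^*\to b^*$. Hence $a^*$ is the largest element of $K=\{x^*:x\in L\}$ below $a$, and $K$ is closed under arbitrary joins. It is also closed under products: for $c,c'\in K$ we have $c'\le(c\to cc')^*\le c\to(cc')^*$.

It follows that $S(A,M)^*$ is the largest $c\in K$ with $cA\le M$. Therefore $M$ is a model of $A\Rightarrow B$ exactly when
$$cA\le M\ \Longrightarrow\ cB\le M\qquad\text{for all }c\in K.\tag{1}$$

We use two facts from [1, §3.3]. The models of a theory are closed under arbitrary meets and under the *shifts* $M\mapsto c\to M$ with $c\in K$. Also, $\|A\Rightarrow B\|_T=S(B,\overline A)$. Since $c\to\overline{cA}$ is a model above $A$,
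$$c\overline A\le\overline{cA}\qquad(c\in K).\tag{2}$$

For a finite theory $T=\{A_j\Rightarrow B_j\}_j$, define
$$\Phi(M)=M\vee\bigvee_jS(A_j,M)^*B_j .$$
This map is monotone, and its fixed points are the models. So $\Phi^n(A)\le\overline A$ for all $n$, with equality once the sequence stabilizes. For finite $L$ this takes at most $|L||Y|$ steps, so $\overline A$ is computable in polynomial time.

## 3. Proof of Theorem A

**Lemma 1.** For finite $T$ and any $L$, we have $T\vdash A\Rightarrow B$ if and only if $B\le\Phi^n(A)$ for some $n$.

*Proof.* Let $c=S(A_j,M)^*$. Then $M\Rightarrow cA_j$ is an axiom, and (Mul) gives $cA_j\Rightarrow cB_j$. The derived rules of transitivity and additivity [1, §4.1] give $T\vdash M\Rightarrow\Phi(M)$. Iterating and applying (Ax) and transitivity proves the "if" direction.

For the converse, use induction on proofs. Axioms satisfy the condition with $n=0$, and members of $T$ with $n=1$. For (Cut), $B\le\Phi^n(A)$ and $D\le\Phi^m(B\vee C)$ give $D\le\Phi^{m+n}(A\vee C)$.

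For (Mul), let $c\in K$. The element $cS(A_j,M)^*$ lies in $K$, and its product with $A_j$ is at most $cM$. It is therefore at most $S(A_j,cM)^*$. Thus $c\Phi(M)\le\Phi(cM)$, and so $c\Phi^n(A)\le\Phi^n(cA)$. ∎

We need two properties of a continuous t-norm.

**(F1)** If $x\le c$, then $c(c\to x)=x$. This follows from the intermediate value theorem.

**(F2)** For each $b$, the interval $[0,1]$ is a finite union of closed intervals on each of which $x\mapsto xb$ is constant or strictly increasing.

For (F2), use the Mostert–Shields theorem: every continuous t-norm is an ordinal sum of copies of the Łukasiewicz and product t-norms (see [12]). If $b$ is idempotent, the map is $\min(x,b)$. Otherwise $b$ is interior to a summand $[u,v]$. The map is then the identity on $[0,u]$ and constant on $[v,1]$. On $[u,v]$ it is strictly increasing, possibly after an initial constant piece.

**Lemma 2.** For a continuous t-norm, any hedge and finite $T$, the sequence $M_n=\Phi^n(A)$ stabilizes.

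*Proof.* Put $c_j(n)=S(A_j,M_n)^*$. This is nondecreasing in $n$, with supremum $c_j\in K$, and
$$M_{n+1}=A\vee\bigvee_i c_i(n)B_i.\tag{3}$$
Let $R=\{j:c_j(n)<c_j\text{ for all }n\}$. If $R$ is empty, (3) shows that $M_n$ stabilizes. Suppose $R\neq\emptyset$, and put
$$\rho_j(n)=c_j\to c_j(n),\qquad\rho(n)=\max_{j\in R}\rho_j(n).$$
We show that $\rho(n+1)\le\rho(n)$ for all large $n$.

Fix $j\in R$. As $c_j\in K$ and $c_j>c_j(n)$, we have $c_jA_j\not\le M_n$ for every $n$. Since $Y$ is finite and $M_n$ is nondecreasing, there is $y$ with
$$c_j(n)A_j(y)\le M_n(y)<m:=c_jA_j(y)\qquad\text{for all }n.$$
So $M_n(y)$ converges to $m$ from strictly below. By (3), $c_iB_i(y)\le m$ for all $i$. Let $I=\{i:c_iB_i(y)=m\}$.

For $i\in I$ and every $n$,
$$c_i(n)B_i(y)\le M_{n+1}(y)<c_iB_i(y).$$
Hence $i\in R$. By (F2), the map $x\mapsto xB_i(y)$ is strictly increasing on $[c_i(n),c_i]$ for large $n$.

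At coordinate $y$ of (3), the term $A(y)$ and the terms with $i\notin I$ are bounded away from $m$. So for every large $n$ there is $i\in I$ with $M_{n+1}(y)=c_i(n)B_i(y)$. With $z=\rho_j(n+1)$ we get
$$(zc_i)B_i(y)=zc_jA_j(y)\le c_j(n+1)A_j(y)\le M_{n+1}(y)=c_i(n)B_i(y).$$
Since $zc_i\le c_i$, strict monotonicity forces $zc_i\le c_i(n)$. Thus $\rho_j(n+1)\le\rho_i(n)\le\rho(n)$.

As $R$ is finite, $\rho$ is nonincreasing from some $n_0$ on. Choose $j\in R$ with $\rho_j(n_0)=\rho(n_0)$. For all $n\ge n_0$, (F1) gives
$$c_j(n)=c_j\rho_j(n)\le c_j\rho_j(n_0)=c_j(n_0)<c_j.$$
This contradicts $c_j=\sup_nc_j(n)$. ∎

By Lemmas 1 and 2, $T\vdash A\Rightarrow cB$ is equivalent to $cB\le\overline A$, that is, to $c\le S(B,\overline A)$. This proves the equivalence in Theorem A.

**The two counterexamples.** Take one attribute and identify $L^Y$ with $[0,1]$. The theory $\{0\Rightarrow1-\frac1n:n\ge1\}$ entails $0\Rightarrow1$ to degree $1$. No finite subset does, so there is no proof.

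Next, with ordinary arithmetic on the right, define
$$x\otimes y=\begin{cases}\min(x,y)&\text{if }\max(x,y)>\frac12,\\[2pt] \frac14-(\frac12-x)(\frac12-y)&\text{if }x,y\in(\frac14,\frac12],\\[2pt] 0&\text{otherwise.}\end{cases}$$
This operation is commutative, monotone and left-continuous, with unit $1$. To check associativity, note that any product of three elements of $[0,\frac12]$ is $0$. Elements above $\frac12$ act as the identity on $[0,\frac12]$ and multiply among themselves by minimum.

Take the identity hedge and $T=\{\frac38\Rightarrow\frac7{16}\}$. For $0<\delta\le\frac1{64}$ we have $\frac38\to(\frac14-\delta)=\frac12-8\delta$, and hence
$$\Phi(\tfrac14-\delta)=\tfrac14-\tfrac\delta2.$$
So $\frac{15}{64}\Rightarrow\frac14$ is entailed to degree $1$, but by Lemma 1 it is not provable. Since $c\otimes\frac14=\frac14$ for $c>\frac12$, even its provability degree is at most $\frac12$. ∎

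## 4. Proof of Theorem B

From now on $L$ is finite. Call the models of $T$ *closed*.

### 4.1 Localization

**Lemma 3.** Every idempotent $u\in K$ is the join of the members of $J$ below it.

*Proof.* Use induction on $u$. The claim is clear if $u=0$ or $u\in J$. Otherwise $u\le c\vee c'$ for some $c,c'\in K$, neither of which is above $u$. Choose $n$ such that $c^n$ and $c'^n$ are idempotent. Then
$$u=u^{2n}\le(c\vee c')^{2n}\le c^n\vee c'^n.$$
So $u=uc^n\vee uc'^n$ is the join of two strictly smaller idempotents of $K$. ∎

For $e\in J$, define
$$\mathcal S_e=\{M\in L^Y:\ e\to M=M,\ \text{and }c\to M\text{ is closed for all }c\in K\text{ with }c\not\ge e\}.$$
This family is closed under meets. If $M\in\mathcal S_e$ and $c\ge e$, then $c\to M=M$, because $M\le c\to M\le e\to M$.

For a non-closed $M\in\mathcal S_e$, the element $e$ is therefore the least $c\in K$ with $c\to M=M$. So a non-closed set lies in at most one $\mathcal S_e$.

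**Lemma 4.**

(a) Let $M\in\mathcal S_e$ and $B\le\overline A$. Then $M$ violates $A\Rightarrow B$ if and only if $A\le M$ and $B\not\le M$.

(b) If a theory $T'$ has a non-closed model, it has one in some $\mathcal S_e$.

*Proof.* (a) Condition (1) says that $A\le c\to M$ implies $B\le c\to M$. For $c\not\ge e$ this holds because $c\to M$ is closed. For $c\ge e$ we have $c\to M=M$.

(b) Let $M$ be a maximal non-closed model of $T'$. Each shift of $M$ is a model of $T'$ above $M$, so it either equals $M$ or is closed.

The set $F=\{c\in K:c\to M=M\}$ contains $1$, is closed under products and is upward closed in $K$. The product $e$ of all its members is its least element, and $ee\in F$ gives $ee=e$. The top element $0\to M$ is closed, so $e\ne0$.

If $c,c'\in K\setminus F$, then $(c\vee c')\to M=(c\to M)\wedge(c'\to M)$ is closed, so $c\vee c'\notin F$. Hence $e\in J$ and $M\in\mathcal S_e$. ∎

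### 4.2 Local pseudo-intents

Define $\mathcal P_e$ by recursion on the order of $L^Y$:
$$P\in\mathcal P_e\iff P\in\mathcal S_e,\ \ P\ne\overline P,\ \text{ and }\ \overline Q\le P\text{ for all }Q\in\mathcal P_e\text{ with }Q<P.$$
These families are pairwise disjoint and depend only on the closed sets. For globalization, $\mathcal S_1=L^Y$, and $\mathcal P_1$ is the usual family of pseudo-intents.

**Lemma 5.** Let $e\in J$ and $P\in\mathcal P_e$.

(a) Every non-closed $M\in\mathcal S_e$ is hit by a member of $\mathcal P_e$.

(b) Let $N\in\mathcal S_e$ be closed or belong to $\mathcal P_e$. If $N$ and $P$ are incomparable, then $P\wedge N$ is closed.

(c) If $A$ hits $P$, then $e\overline A=e\overline P$.

(d) If $A$ hits $P$ and $P$ hits $M\in\mathcal S_e$, then $A$ hits $M$.

(e) Each $A\in L^Y$ hits at most one member of $\mathcal P_e$.

*Proof.* (a) If no $Q\in\mathcal P_e$ with $Q<M$ hits $M$, then $M\in\mathcal P_e$, and $M$ hits itself.

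(b) Otherwise, by (a), some $Q\in\mathcal P_e$ hits $P\wedge N$. But $Q<P$ and $Q<N$, so $\overline Q\le P\wedge N$, a contradiction.

(c) The set $N=e\to\overline A$ is closed, lies in $\mathcal S_e$ and is above $\overline A$. Thus $N\not\le P$. If also $P\not\le N$, then $P\wedge N$ is a closed set between $A$ and $P$, contrary to $\overline A\not\le P$. Hence $\overline P\le N$, which gives $e\overline P\le\overline A\le\overline P$. Now multiply by $e$.

(d) Clearly $A\le M$. If $\overline A\le M$, then (c) gives $\overline P\le e\to M=M$, a contradiction.

(e) Suppose $A$ hits distinct $P,Q\in\mathcal P_e$. If $Q<P$, then $\overline A\le\overline Q\le P$, which is impossible. The case $P<Q$ is symmetric. If $P$ and $Q$ are incomparable, (b) gives $\overline A\le P\wedge Q$, which is again impossible. ∎

Put $\mathcal P=\bigcup_e\mathcal P_e$. Let $T'$ be any theory equivalent to $T$. Every $P\in\mathcal P$ violates an implication of $T'$, and by Lemma 4(a) its premise hits $P$.

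Conversely, suppose every member of $\mathcal P$ is hit by a member of $\mathcal A$, and let $T'=\{A\Rightarrow\overline A:A\in\mathcal A\}$. All closed sets are models of $T'$. By Lemma 5(a,d), every non-closed member of every $\mathcal S_e$ is hit by a member of $\mathcal A$, so it is not a model of $T'$. By Lemma 4(b), $T'$ has no non-closed model. This proves part 1.

The lower bound in part 2 now follows from Lemma 5(e), and the upper bound by taking $\mathcal A=\mathcal P$. In part 3, Lemma 3 gives $J=\{1\}$, so the bounds coincide.

Call $\mathcal X\subseteq\mathcal P$ *compatible* if a single $A$ hits all its members. In that case $\bigwedge\mathcal X$ does too. So compatibility can be tested, and a witness found, in polynomial time. The argument above proves the following exact description.

**Corollary 6.** $\mu(T)$ is the least number of compatible sets that cover $\mathcal P$. Any such cover gives an equivalent theory, with one implication $\bigwedge\mathcal X\Rightarrow\overline{\bigwedge\mathcal X}$ for each set $\mathcal X$ in it.

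### 4.3 Computing the families

Fix $e\in J$. For $\mathcal B\subseteq L^Y$, consider the monotone, extensive map
$$M\mapsto(e\to M)\ \vee\bigvee_{c\in K,\ c\not\ge e}c\,\overline{c\to M}\ \vee\bigvee_{B\in\mathcal B,\ B\le M}\overline B.$$
Its fixed points are exactly the members of $\mathcal S_e$ that no member of $\mathcal B$ hits. Let $\sigma_{\mathcal B}(A)$ be the least fixed point above $A$. Iteration finds it in at most $|L||Y|$ rounds.

Start with the set $\mathcal A$ of premises of $T$. By Lemma 4(a):

> (∗) Every non-closed member of $\mathcal S_e$ is hit by a member of $\mathcal A$.

While there is $A\in\mathcal A$ for which $P_A:=\sigma_{\mathcal A\setminus\{A\}}(A)$ is closed, delete one such $A$. This preserves (∗). Indeed, if $M\in\mathcal S_e$ were hit by $A$ alone, then $\overline A\le P_A\le M$, a contradiction.

We claim that on termination $\mathcal P_e=\{P_A:A\in\mathcal A\}$. Each $P_A$ is non-closed, so some $P\in\mathcal P_e$ hits it. Any member of $\mathcal A$ that hits $P$ also hits $P_A$ by Lemma 5(d), and therefore equals $A$. By (∗), $A$ is thus the unique member of $\mathcal A$ that hits $P$. Minimality of $P_A$ gives $P_A\le P$. Hence $P_A=P\in\mathcal P_e$, and $A$ hits $P_A$.

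Conversely, every $P\in\mathcal P_e$ is hit by some $A\in\mathcal A$, and Lemma 5(e) gives $P=P_A$. The procedure takes polynomial time, which completes the proof of Theorem B. ∎

## 5. Minimization by matching: Theorem C(1)

Assume $d\le2$. Every $e\in J$ lies above a unique minimal member $r(e)$ of $J$, its *root*. For distinct $e,f\in J$, the members of $J$ below the idempotent $ef$ are exactly those below both $e$ and $f$. Lemma 3 therefore gives
$$ef=\begin{cases}r&\text{if }r(e)=r(f)=r,\\0&\text{if }r(e)\ne r(f).\end{cases}\tag{4}$$

The *label* of $P\in\mathcal P_e$ is $r(e)\overline P$. If $A$ hits $P$, then this label equals $r(e)\overline A$ by Lemma 5(c).

**Lemma 7.** Let $\mathcal X$ contain at most one member $P_e$ of each $\mathcal P_e$. Suppose that members with the same root have the same label, and that $\{P_e,P_{r(e)}\}$ is compatible whenever both are present. Then $\mathcal X$ is compatible.

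*Proof.* For each $P_e\in\mathcal X$, put $A_e=P_e\wedge P_{r(e)}$ if $P_{r(e)}$ is present, and $A_e=P_e$ otherwise. Then $A_e$ hits $P_e$. We show that $A=\bigvee_eeA_e$ hits every $P_f\in\mathcal X$.

Since $P_f=f\to P_f$, the inequality $A\le P_f$ follows once we show $feA_e\le P_f$ for each $e$. This is clear if $e=f$ or $ef=0$. By (4), the remaining case is that $ef=r$ is their common root.

- If $f=r$, then $A_e\le P_f$ by definition.
- If $f>r$, then $r\to P_f$ is closed and lies above $P_f$, so $r\overline{P_f}\le P_f$. Hence $rA_e\le r\overline{P_e}=r\overline{P_f}\le P_f$.

Finally, (2) gives $f\overline{A_f}\le\overline A$. If $\overline A\le P_f$, then $\overline{A_f}\le f\to P_f=P_f$, although $A_f$ hits $P_f$. So $A$ hits $P_f$. ∎

Let $\mathcal P_{e,Z}$ be the set of members of $\mathcal P_e$ with label $Z$. For a root $r$, put $n_{r,Z}=|\mathcal P_{r,Z}|$. For $e>r$, put
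$$n_{e,Z}=|\mathcal P_{r,Z}|+|\mathcal P_{e,Z}|-\nu_{e,Z},$$
where $\nu_{e,Z}$ is the size of a maximum matching of compatible pairs between $\mathcal P_{r,Z}$ and $\mathcal P_{e,Z}$.

**Proposition 8.** If $d\le2$, then
$$\mu(T)=\max_{r\text{ a root}}\ \sum_Z\ \max_{e\in J,\ e\ge r}n_{e,Z}.$$

*Proof.* Fix a root $r$. By Lemma 5(e), hitting all of $\mathcal P_{r,Z}\cup\mathcal P_{e,Z}$ requires at least $n_{e,Z}$ premises. Each such premise $A$ has $r\overline A=Z$, so different labels require different premises. This proves the lower bound.

For the upper bound, we arrange $\mathcal P$ in a table with one column for each $e\in J$. For each $r$ and $Z$, form a block of $\max_{e\ge r}n_{e,Z}$ rows, and fill it as follows.

1. Place the members of $\mathcal P_{r,Z}$ in distinct rows of column $r$.
2. For each $e>r$, take a maximum matching. Place every matched member of $\mathcal P_{e,Z}$ in column $e$ of its partner's row.
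3. Place the unmatched members of $\mathcal P_{e,Z}$ in column $e$ of distinct rows that are empty in column $r$. The definition of $n_{e,Z}$ provides enough rows.

Stack the blocks belonging to one root, and put the stacks of different roots side by side. Every row is compatible by Lemma 7, and the number of rows is the stated value. Now apply Corollary 6. ∎

At most $|\mathcal P|\le k|T|$ labels occur, and maximum bipartite matchings can be found in polynomial time. This proves Theorem C(1), even when the operation tables of $L$ and the hedge are part of the input.

## 6. Hardness and approximation: Theorem C(2,3)

The decision problem lies in NP. Guess a theory of size at most $\min(m,|T|)$, and check equivalence by computing closures of premises in both theories.

### 6.1 Encoding a hypergraph

Assume that the hedge preserves joins. Then each $e\in J$ is join-prime in all of $L$, because $e\le a\vee b$ implies $e\le a^*\vee b^*$.

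Choose $g\in J$ with $\{e\in J:e\le g\}=\{e_1,\dots,e_d\}$. Number these elements so that $e_i\le e_j$ implies $i\le j$. Put $u_0=0$ and $u_i=e_1\vee\dots\vee e_i$. Then
$$u_i\in K,\qquad u_ig=u_i,\qquad u_d=e_d=g,\qquad e_i\le u_j\iff i\le j.$$

For $A\in L^Y$, write $A^{[i]}=\{y:A(y)\ge e_i\}$. For a theory $T$, let $T^{[i]}$ be the Boolean theory $\{A^{[i]}\Rightarrow B^{[i]}:A\Rightarrow B\in T\}$.

**Lemma 9.** If $T$ and $T'$ are equivalent, then $T^{[i]}$ and $T'^{[i]}$ have the same Boolean models.

*Proof.* Let $m_i=\bigvee\{a\in L:a\not\ge e_i\}$. By primeness, $a\le m_i$ if and only if $a\not\ge e_i$. By idempotence, $ca\ge e_i$ if and only if $c\ge e_i$ and $a\ge e_i$.

For $U\subseteq Y$, let $M_U$ equal $1$ on $U$ and $m_i$ elsewhere. Then $cA\le M_U$ if and only if $c\not\ge e_i$ or $A^{[i]}\subseteq U$. By (1), $M_U$ satisfies $A\Rightarrow B$ exactly when $U$ satisfies $A^{[i]}\Rightarrow B^{[i]}$. ∎

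Consider a hypergraph with nonempty vertex set $X=X_1\sqcup\dots\sqcup X_d$ and edge set $E$. Assume that every edge has at most one vertex in each part, and that every vertex lies in an edge. Let $\tau$ be the least number of edges covering $X$. For $x\in X$ and $t\in E$, put
$$E(x)=\{s\in E:x\in s\},\qquad E_i(t)=\{s\in E:t\cap X_i\subseteq s\}.$$

Take a set $W$ of $N\ge2$ new symbols, and let $Y=E\sqcup W$. Identify subsets of $Y$ with their characteristic functions. Let $T$ consist of the implications
$$\begin{aligned}\alpha_{i,t}&:\quad u_{i-1}Y\vee u_i\{t\}\Rightarrow u_iE_i(t)&&(1\le i\le d,\ t\in E),\\ \beta_{t,w}&:\quad g\{t,w\}\Rightarrow gY&&(t\in E,\ w\in W).\end{aligned}$$

**Lemma 10.** $\mu(T)\le N\tau+d|E|$.

*Proof.* Let $F\subseteq E$ be a cover of size $\tau$. Keep all $\alpha_{i,t}$, and keep $\beta_{s,w}$ only for $s\in F$. Let $M$ be a model of the retained implications. We verify (1) for an arbitrary $\beta_{t,w}$.

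Suppose $c\in K$ and $cg\{t,w\}\le M$. Then $M'=c\to M$ is a model of the retained implications, and $g\{t,w\}\le M'$. We prove $u_iY\le M'$ by induction on $i$, the case $i=0$ being trivial.

If $u_{i-1}Y\le M'$, then $\alpha_{i,t}$ gives $u_iE_i(t)\le M'$. Since $F$ is a cover, $E_i(t)$ contains some $s\in F$. Thus $u_ig\{s,w\}\le M'$. Applying (1) to $\beta_{s,w}$ with the multiplier $u_i$ gives $u_iY\le M'$.

For $i=d$ we obtain $cgY\le M$, as required. ∎

Say that $A\Rightarrow B$ *serves* a pair $(x,w)\in X_i\times W$ if
$$A^{[i]}\cap W=\{w\}\qquad\text{and}\qquad\emptyset\ne A^{[i]}\cap E\subseteq E(x).$$

**Lemma 11.**

(a) In any theory $T'$ equivalent to $T$, every pair in $X\times W$ is served by some implication.

(b) An implication serves at most one pair in each $X_i\times W$.

(c) Suppose $A\Rightarrow B$ serves $(x,w)\in X_i\times W$ and $(x',w')\in X_j\times W$, where $e_i\le e_j$. Then $w=w'$, and every edge in $A^{[j]}$ contains both $x$ and $x'$.

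*Proof.* (a) Apart from tautologies, $T^{[i]}$ consists of the implications $\{t\}\Rightarrow E_i(t)$ and $\{t,w\}\Rightarrow Y$. For $x\in X_i$, both $E(x)$ and $\{w\}$ are Boolean models. Their union is not, because $E(x)\neq\emptyset$ and $N\ge2$.

By Lemma 9, some $A\Rightarrow B\in T'$ satisfies
$$A^{[i]}\subseteq E(x)\cup\{w\},\qquad B^{[i]}\not\subseteq E(x)\cup\{w\}.$$
Since $E(x)$ and $\{w\}$ are models of $T'^{[i]}$, neither contains $A^{[i]}$. So this implication serves $(x,w)$.

(b) The sets $E(x)$ with $x\in X_i$ are pairwise disjoint.

(c) This follows from $A^{[j]}\subseteq A^{[i]}$. ∎

### 6.2 NP-hardness

Let $d\ge3$. We reduce from perfect $d$-dimensional matching. Here each part has $n$ vertices, each edge meets every part, and the question is whether $\tau=n$. This problem is NP-complete for $d=3$ [13], and for larger $d$ by duplicating a part.

Take $N=d^2|E|+1$. If $\tau=n$, Lemma 10 gives $\mu(T)\le Nn+d|E|$.

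Suppose $\tau>n$, and let $T'$ be equivalent to $T$. For each pair in $X_d\times W$, choose an implication of $T'$ that serves it. By Lemma 11(b), these $Nn$ implications are distinct.

Since $e_i\le e_d$ for all $i$, Lemma 11(c) applies to every chosen implication. All the pairs it serves have the same second coordinate, and their vertices lie in a single edge. As $n$ edges cannot cover $X$, for each $w$ there is a pair $(x,w)$ that no chosen implication serves. Each remaining implication serves at most $d$ pairs, so
$$|T'|\ge Nn+N/d>Nn+d|E|.$$
Thus $\mu(T)\le Nn+d|E|$ if and only if $\tau=n$. This proves Theorem C(2). ∎

### 6.3 Approximation

Let the hedge be arbitrary. A compatible set has at most one member in each $\mathcal P_e$. So there are at most $(|T|+1)^k$ compatible sets, and for fixed $L$ they can be listed in polynomial time. The greedy algorithm for covering by sets of size at most $k$ has ratio at most $1+\ln k$ [14]. Corollary 6 now gives the upper bound in Theorem C(3).

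For the lower bound, let $L$ be a chain, so that $d=k$. We use a theorem of Chlebík and Chlebíková [15]: there is an absolute constant $C$ such that, for every sufficiently large fixed $\Delta$, minimum dominating set in graphs of maximum degree at most $\Delta$ is NP-hard to approximate within $\ln\Delta-C\ln\ln\Delta$.

Put $\Delta=\lfloor\sqrt{k-1}\rfloor$. Given such a graph, greedily colour it with $\Delta^2+1\le k$ colours so that distinct vertices at distance at most two receive different colours. The closed neighbourhoods are then the edges of a $k$-partite hypergraph as in Section 6.1, and $\tau$ is the domination number. Construct $T$ with $N=k^2|E|$.

Suppose $T'$ is equivalent to $T$ and $|T'|\le\lambda\mu(T)$. The $e_i$ now form a chain. By Lemma 11(c), the pairs served by any one implication therefore share their second coordinate, and their vertices lie in one edge.

Choose the $w$ that is served by the fewest implications of $T'$. By Lemma 11(a), the corresponding edges cover $X$. By Lemma 10, their number is at most
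$$\frac{|T'|}{N}\le\lambda\Bigl(\tau+\frac1k\Bigr)\le\lambda\Bigl(1+\frac1k\Bigr)\tau.$$
This cover can be extracted in polynomial time. Hence it is NP-hard to achieve
$$\lambda=\frac{\ln\Delta-C\ln\ln\Delta}{1+1/k}=\tfrac12\ln k-O(\ln\ln k).$$
This completes the proof of Theorem C. ∎

**The remaining case.** Theorem C classifies exact minimization for all finite chains with all hedges, and for all finite residuated lattices with the identity hedge. It leaves the exact complexity undecided when $d\ge3$ and the hedge does not preserve joins, which can happen only on non-linear scales. Theorem B, Corollary 6 and the approximation algorithm hold in that case too.
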